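\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\cfd}{\widehat{CFD}}
\newcommand{\cfa}{\widehat{CFA}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tg}{\widetilde{\gamma}}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\gr}{gr}

\title{Floer Simple Slopes and Thin Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prime alternating knot is never a satellite. We determine how much of this
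theorem survives for knots with thin knot Floer homology. The thickness of a
satellite is at least the product of the Thurston norms of its pattern and its
companion, apart from a loss of one in a single case, which is caused by a Floer
simple slope of the companion. This case occurs: there is a prime satellite with
the knot Floer homology of the alternating knot $8_3$. It follows that the
companions of prime thin knots are exactly the two trefoils, and that a Floer
thin knot can be Khovanov thick over every field.
\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology $\hfk(K)$ of a knot $K\subset S^3$ is a vector space over
$\F=\Z/2$ with a Maslov grading $M$ and an Alexander grading $A$. The
\emph{thickness} $\thk(K)$ is the difference between the largest and smallest
values of $\delta=M-A$ on $\hfk(K)$, and $K$ is \emph{thin} if $\thk(K)=0$.
Alternating knots are thin \cite{OSalt}, so one would like to know which of their
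geometric properties follow from thinness alone. Among the most basic is
Menasco's theorem \cite{Menasco} that a prime alternating knot is not a
satellite.

Boyer, Gordon, and Hu \cite{BGH} proved that the branched double cover of a prime
satellite is never an L-space. This extends Menasco's theorem to knots with thin
Khovanov homology over $\F$. For knot Floer homology, the problem has been
studied one family at a time. Dey \cite{Dey} showed that cables of nontrivial
knots are not thin, Petkova and Wong \cite{PW} did the same for twisted Mazur
satellites, and Hedden \cite{Hedden} computed the groups of all Whitehead
doubles. To our knowledge, the question of whether a prime satellite can be thin
has remained open.

In this paper we answer it, and we bound the thickness of an arbitrary satellite.
Let $P$ be a knot in the solid torus $V=S^1\times D^2$, let $w(P)\geq 0$ be its
winding number, and let $P(K)$ be the satellite with pattern $P$ and companion
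$K$.

\begin{definition}
The pattern $P$ is \emph{proper} if it meets every meridian disk of $V$ at least
twice. Its \emph{norm} $\|P\|$ is the Thurston norm of the class of a punctured
meridian disk in $V\setminus\nu(P)$.
\end{definition}

A proper pattern has $\|P\|\geq\max\{1,w(P)-1\}$ (Lemma~\ref{Lem:Norm}), and every
essential torus in the exterior of a prime knot comes from a proper pattern.

\begin{definition}
A nontrivial knot $K$ is \emph{exceptional} if it is fibred and $|\tau(K)|=g(K)$.
\end{definition}

Our first main result is the following.

\begin{theorem}
\label{Thm:Bound}
Let $P$ be a proper pattern and $K$ a nontrivial knot. Then either
$$\thk(P(K))\ \geq\ \|P\|\,\bigl(2g(K)-1\bigr),$$
or else $K$ is exceptional, $\|P\|=1$, $w(P)=0$, and $\thk(P(K))=2g(K)-2$.
\end{theorem}

\subsection{Thin satellites}
The only exceptional knots of genus one are the trefoils, so
Theorem~\ref{Thm:Bound} extends Menasco's theorem to every other companion. For
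the trefoils, the extension is false.

\begin{theorem}
\label{Thm:Example}
Let $B$ be the annulus whose core is the right-handed trefoil and whose framing
is $2$. Let $Q$ be the boundary of the plumbing of $B$ with its mirror image. Then
$Q$ is a prime satellite knot, and $\hfk(Q)\simeq\hfk(8_3)$ as bigraded vector
spaces. In particular, $Q$ is thin.
\end{theorem}

Together, the two theorems give

\begin{cor}
\label{Cor:Companion}
A nontrivial knot is a companion of some prime thin knot if and only if it is a
trefoil. Every essential torus in the exterior of a prime thin knot bounds a
trefoil exterior and has winding number zero.
\end{cor}

A fibred satellite has nonzero winding number, so a prime thin fibred knot is
either hyperbolic or a torus knot.

\subsection{Floer simple slopes}
Both theorems are related to work of J.~Rasmussen and S.~D.~Rasmussen \cite{RR},
which we use in Lemma~\ref{Lem:Annulus}.
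They showed that if a manifold with torus boundary has more than one L-space
filling, then its L-space slopes form an interval whose endpoints are governed by
the gaps in the Turaev torsion. In the interior of this interval the dual knots
are Floer simple, and their Floer homology can be read off from the torsion. They
also showed, for a large class of gluings along a torus, that the L-space
condition is decided by comparing the intervals on the two sides. Hanselman,
Rasmussen, and Watson \cite{HRW1} later recast this comparison in terms of the
corners of immersed curves.

We apply the comparison of corners to the $\delta$-grading rather than to the rank, and we
apply it at a single corner. At its highest point, the curve of an exceptional
knot with $\tau=g$ turns through all slopes except those in $(2g-1,\infty)$. For
an L-space knot these are the Floer simple slopes. If the outermost edge of the
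pattern has slope outside this interval, we expect two generators whose
$\delta$-gradings are far apart. If its slope lies inside, one of the two is
missing, and we must look for a replacement. The search fails only at the slope
$2g$, which for an L-space knot is the first Floer simple integer. The knot $Q$ is
built from two copies of this slope.

The ingredients of the example have appeared before. The knot $Q$ belongs to the
family whose $\tau$ invariants were computed by Levine \cite{Levine}. The special
behavior of the $2$-framed trefoil is visible in Hedden's formula \cite{Hedden},
and is central to Baldwin and Sivek's classification of nearly fibred knots of
genus one \cite{BS}. In the proof of Theorem~\ref{Thm:Bound}, the use of extremal
generators follows Hedden and Levine \cite{HL}, and the use of curves to estimate
thickness follows Hanselman \cite{HanCos}.

\subsection{Khovanov homology and Turaev genus}
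By Dowlin's spectral sequence \cite{Dowlin}, a knot with thin Khovanov homology
over $\Q$ has thin knot Floer homology over $\Q$. The two notions of thinness are
compared at length in \cite{KWZthin}. The knot $Q$ separates them.

\begin{cor}
\label{Cor:Kh}
There is a knot which is Floer thin over $\F$ and over $\Q$, whose reduced Khovanov
homology is not thin over any field, and whose branched double cover is not an
L-space.
\end{cor}

Lowrance \cite{Lowrance} proved that thickness is a lower bound for the Turaev
genus $g_T$. Thus Theorem~\ref{Thm:Bound} has a consequence which does not mention
Floer homology.

\begin{cor}
If $P$ is proper and $K$ is nontrivial, then
$g_T(P(K))\geq\|P\|(2g(K)-1)-1$ and $g_T(P(K))\geq (w(P)-1)(2g(K)-1)$.
\end{cor}

\subsection{Discussion}
Corollary~\ref{Cor:Companion} identifies the companions of thin knots, but we have
not classified the patterns. The knot $Q$ is thin because two grading shifts, one
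from each trefoil, happen to cancel.

\begin{question}
Are there infinitely many prime thin satellite knots? Must each of them have both
trefoils as companions?
\end{question}

The essential tori are also what prevents the branched double cover of $Q$ from
being an L-space. This suggests

\begin{question}
Is the branched double cover of a thin hyperbolic knot always an L-space?
\end{question}

\subsection{Organization}
Section~\ref{Sec:Curves} reviews immersed curves and puts their gradings in a form
suited to satellites. In Section~\ref{Sec:Tight} we pull the curves tight and
relate the width of the pattern's curve to $\|P\|$. Theorem~\ref{Thm:Bound} is
proved in Section~\ref{Sec:Bound}. Theorem~\ref{Thm:Example} and
Corollary~\ref{Cor:Kh} are proved in Section~\ref{Sec:Example}, which can be read
independently of Sections~\ref{Sec:Curves}--\ref{Sec:Bound}.

\section{Immersed curves and the $\delta$-grading}
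\label{Sec:Curves}

In this section we collect the facts about bordered Floer homology that we need.
A recent survey is \cite{HanSurvey}. Throughout, $K$ is a knot of genus $g>0$ with
exterior $X_K$.

\subsection{Conventions}
Identify $\partial V$ with $\partial X_K$ and remove a point from this torus. In
the covering plane we draw the meridian $\mu$ vertically and the longitude
$\lambda$ horizontally. The lifts of the puncture are called \emph{pegs}. A
\emph{column} is a vertical line through pegs, and a \emph{strip} is the region
between adjacent columns. We name a column by its horizontal coordinate; the
origin will be chosen in Proposition~\ref{Prop:Grading}.

The vertical and horizontal lines through the pegs cut the plane into unit
squares. Let $(s(u),b(u))$ be the center of the square containing the point $u$.
Along a path, $s$ and $b$ are piecewise constant. We write $\int b\,ds$ for the sum
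of the values $\pm b$ at the crossings with columns, and define $\int s\,db$ in the
same way using horizontal lines. Then $\int b\,ds+\int s\,db=\Delta(sb)$. We write
$\Delta\theta$ for the total counterclockwise turning of the tangent vector.

\subsection{The pairing theorem}
A doubly pointed bordered diagram for $(V,P)$ defines a module $\cfa(V,P)$ over the
torus algebra, and
$$\hfk(P(K))\simeq H_*\bigl(\cfa(V,P)\boxtimes\cfd(X_K)\bigr)$$
as relatively bigraded vector spaces \cite[Section 11.4]{LOT}. If we glue any other
manifold with torus boundary to $V$, the same formula computes the sutured Floer
homology of the exterior of $P$, with meridional sutures \cite{Zarev}. We may
rewrite the tensor product as $\mathrm{Mor}(N,\cfd(X_K))$, where $N$ is the type
$D$ structure dual to $\cfa(V,P)$ \cite{LOTmor}.

Consider two curves in the punctured torus, and a lift of each to its universal
cover. If these lifts can be made to meet in a single transverse point, but cannot
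be made disjoint, we call that point an \emph{essential crossing}.

\begin{theorem}[\cite{HKK}, \cite{HRW1}, {\cite[Section 5]{KWZ}}]
\label{Thm:Pairing}
Up to homotopy, a finitely generated type $D$ structure over the torus algebra is
represented by finitely many immersed closed curves with local systems and
immersed arcs with ends at the puncture. For $\cfd$ of a manifold with torus
boundary there are no arcs. The homology of $\mathrm{Mor}(N,\cfd)$ is the Floer
homology of the two collections of curves. In particular, every essential crossing
contributes a nonzero summand, and curves which are disjoint and not parallel
contribute nothing.
\end{theorem}

We write $\Gamma$ for the curves of $N$ and $\gamma$ for those of $\cfd(X_K)$. Any
diagram for $(V,P)$ will do, since we never use invariance of $\Gamma$.

\subsection{Gradings}
The next statement is a version of the grading formula of \cite[Section 2]{HRW2}.
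We derive it from the algebraic gradings, since the position of the origin will be
important.

\begin{prop}
\label{Prop:Grading}
There are lifts $\tG$ and $\tg$ of $\Gamma$ and $\gamma$ to the plane, invariant under
vertical and horizontal translation respectively, a choice of origin, and
translation invariant functions $\alpha$ on $\tG$ and $\beta$ on $\tg$ with the
following properties. Along paths in the curves,
\begin{equation}
\label{Eq:Variation}
\Delta\alpha=\frac{\Delta\theta}{\pi}-2\int s\,db,\qquad
\Delta\beta=-\frac{\Delta\theta}{\pi}-2\int b\,ds.
\end{equation}
Up to an overall sign and shift, the $\delta$-grading of $u\in\tG\cap\tg$ is
\begin{equation}
\label{Eq:Degree}
\deg u=\alpha(u)+\beta(u)+2s(u)b(u)+\frac{\angle(u)}{\pi},
\end{equation}
where $\angle(u)\in(0,\pi)$ is the counterclockwise angle from the tangent line of
$\tG$ to that of $\tg$. The lift $\tG$, the function $\alpha$, and the horizontal
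coordinate depend only on the pattern. If $\Gamma$ has a closed component homologous
to a nonzero multiple of $\mu$, then $w(P)=0$.
\end{prop}

\begin{proof}
Recall from \cite[Chapter 11]{LOT} that the grading group $G$ consists of triples
$(j;p,q)$, with product
$$(j;p,q)(j';p',q')=(j+j'+pq'-qp';\,p+p',\,q+q').$$
Each chord $\rho_I$ has grading $(-\frac12;p,q)$. Its arrows are drawn as segments
across a square, with displacement $(p,q)$ and turning $\Delta\theta$ as follows.
$$
\begin{array}{c|cccccc}
I & 1&2&3&12&23&123\\ \hline
\text{from}&\text{left}&\text{bottom}&\text{right}&\text{left}&\text{bottom}&\text{left}\\
\text{to}&\text{bottom}&\text{right}&\text{top}&\text{right}&\text{top}&\text{top}\\
\Delta\theta/\pi&-1/2&-1/2&-1/2&0&0&1/2
\end{array}
$$
The grading set of $\cfd(X_K)$ is $G/\langle h_K\rangle$, where $h_K$ lies over
$\lambda$. That of $N$ is $(G\times\Z)/\langle (h,\pm w(P))\rangle$, where $h$ lies
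over $\mu$ and the central factor $\Z$ records the Alexander grading. Arrows do not
change this last coordinate, which proves the final assertion. Subtracting the
Alexander coordinate from the Maslov coordinate gives a grading of $N$ by a set
$G/\langle h_P\rangle$, with $h_P$ lying over $\mu$. This grading computes $\delta$.

Now consider either type $D$ structure. For each generator and each representative
$(j;-X,-Y)$ of its grading, place a lift of the generator at $(X,Y)$. This defines
$\tG$ and $\tg$. Along an arrow from $x$ to $x'$ labeled $\rho_I$ we have
$\gr x'=(-1;0,0)\gr(\rho_I)^{-1}\gr x$, so $j$ changes by $-\frac12+pY-qX$. Put
$$f=-j-XY-\tfrac12(X+Y)-\tfrac14\iota,$$
where $\iota\in\{0,1\}$ is the idempotent. Then
$$\Delta f=\tfrac12-2pY-pq-\tfrac12(p+q)-\tfrac14\Delta\iota.$$
In each of the six cases this equals $-\Delta\theta/\pi-2pb$, where $b$ is the height
of the center of the square. Thus $f$ extends to functions $f_\Gamma$ and $f_\gamma$
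on the curves which obey the second rule in \eqref{Eq:Variation}. (At a column, $f$
is the average of the two one-sided values.)

A morphism between two generators at the same point has degree equal to the
difference of their values of $j$, which is $f_\Gamma-f_\gamma$. The degree of a
general intersection point is given by the index formula for graded curves
\cite{HKK,HRW2}, which adds the angle term needed to make this difference locally
constant. Up to sign and shift it is $f_\gamma-f_\Gamma+\angle/\pi$. We put
$\beta=f_\gamma$ and $\alpha=-f_\Gamma-2sb$, and obtain \eqref{Eq:Variation} and
\eqref{Eq:Degree}.

It remains to choose the origin. By the product formula, a unit horizontal
translation of $\tg$ changes $f_\gamma$ by a constant, and a unit vertical
translation of $\tG$ changes $f_\Gamma$ by $-2X$ plus a constant. So these
translations change $\beta$ and $\alpha$ by constants. Replacing $b$ by $b-b_0$, and
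adding $2b_0s$ to both $f_\Gamma$ and $f_\gamma$, removes the first constant for a
suitable $b_0$ and does not affect $\alpha$. Replacing $s$ by $s-s_0$ then removes
the second.
\end{proof}

The functions $\alpha$ and $\beta$ are carried along by regular homotopies in the
complement of the pegs. The degree of an intersection point is constant as long as
the intersection stays transverse. Hence the degree of an essential crossing may be
computed in any position where the two lifts are embedded and meet exactly once.

\subsection{The curve of a knot}
Put $\tg$ in minimal position with respect to the columns, crossing them
horizontally. Its intersection points with a fixed column will be called
\emph{generators}, and are counted with the dimensions of their local systems. The
columns cut $\tg$ into \emph{left arcs} and \emph{right arcs}, which return to the
same column on the indicated side, and \emph{winding arcs}, which cross a strip. For
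a generator $y$, define $e(y)$ by
\begin{equation}
\label{Eq:e}
\beta=e(y)+b(y)\ \text{ just left of } y,\qquad
\beta=e(y)-b(y)\ \text{ just right of } y.
\end{equation}

\begin{lemma}
\label{Lem:Knot}
The curve $\tg$ has the following properties.
\begin{enumerate}
\item The generators form a basis of $\hfk(K)$, in which $b=\pm A$ and $e=\pm\delta$
up to a shift of $e$. Thus the extreme heights are $\pm g$, and the multiset of
pairs $(b(y),e(y))$ is invariant under $b\mapsto -b$.
\item Up to translation there is just one winding arc. Its ends have heights
$\tau(K)$ and $-\tau(K)$.
\item If $K$ is exceptional, there are unique generators $y^\pm$ of height $\pm g$,
and there are generators of height $\pm(g-1)$ with the same value of $e$ as
$y^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Section 4]{HRW2}, the generators form a basis of $\hfk(K)$, and height is
the Alexander grading up to sign and shift. The arcs on the two sides are the
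vertical and horizontal arrows of the knot Floer complex. A single winding arc joins
the generators of vertical and horizontal homology, which have Alexander gradings
$\pm\tau(K)$ and equal $\delta$-gradings.

Take $P$ to be the core of $V$. Then $\tG$ consists of the unit segments between the
pegs of one column $a_0$, and \eqref{Eq:Degree} shows that $\pm\delta(y)$ is
$e(y)+2a_0b(y)$ plus a constant. By \eqref{Eq:Variation}, $e$ takes the same value
at both ends of an arc of length one. Since the trefoil is thin and $a_0$ does not
depend on $K$, we have $a_0=0$. Next, $\beta$ takes the same value at both ends of
the winding arc, and so does $e$. By \eqref{Eq:e} the heights of these ends sum to
zero. This proves (1) and (2).

If $K$ is fibred, $\hfk(K,g)$ has dimension one, and $\hfk(K,g-1)$ is nonzero in the
same $\delta$-grading. The latter is the length one differential found by Baldwin
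and Vela-Vick \cite{BVV}; for exceptional knots see also \cite{HW}. This proves (3).
\end{proof}

\section{Tight curves}
\label{Sec:Tight}

\subsection{Vertices and sweeps}
Components which can be homotoped into the puncture do not occur in $\gamma$, and
contribute nothing to the pairing if they occur in $\Gamma$. We discard them. Give
the universal cover of the punctured plane its Euclidean metric. The completion is a
$\mathrm{CAT}(0)$ space, with cone points of infinite angle over the pegs. As in
\cite{HRW1}, we pull every curve tight to a geodesic.

A component is \emph{loose} if it is homotopic to a straight line which misses the
pegs, and we then represent it by that line. Any other component becomes a polygonal
path. Every peg on this path counts as a \emph{vertex}, and the segments between
vertices are \emph{edges}. At a vertex other than the end of an arc, the two edges
leave in directions $\theta_1<\theta_2$ with $\theta_2-\theta_1\geq\pi$. These are
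real numbers, defined up to a common multiple of $2\pi$. The curve is recovered by
replacing the vertex with a small circular arc which runs through the angles
$[\theta_1,\theta_2]$. We call this interval the \emph{sweep} of the vertex.

\begin{lemma}
\label{Lem:Cross}
There is an essential crossing in each of the following situations.
\begin{enumerate}
\item An edge of $\tG$ and an edge of $\tg$ meet transversely in their interiors.
\item The curves share a vertex, an edge $\sigma$ of $\tG$ has direction in the
interior of the sweep $I$ of $\tg$, and the other edge of $\tG$ at this vertex, if
there is one, has direction outside $I$.
\end{enumerate}
In case (2), the crossing is the point where $\sigma$ meets the circular arc of
$\tg$.
\end{lemma}

\begin{proof}
Geodesics in a $\mathrm{CAT}(0)$ space have connected intersection, so the two lifts
meet only at the given point. In particular, they are not parallel. Round the
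vertices of $\tg$ with a small radius and those of $\tG$ with a much smaller radius.
The lifts then meet exactly once.
\end{proof}

Up to translation, all edges of $\tg$ are vertical except for at most one, which
comes from the winding arc. Put $\theta_0=\arctan(2g-1)$.

\begin{lemma}
\label{Lem:Sweep}
The sweeps of $\tg$ have the following properties.
\begin{enumerate}
\item Every sweep has length at most $2\pi$.
\item At a peg passed by a left arc, the sweep contains $[\frac\pi2,\frac{3\pi}2]$
and is contained in $[-\frac\pi2,\frac{5\pi}2]$.
\item If $y$ has height $g$, the peg just below $y$ is a vertex whose sweep lies in
$[-\frac\pi2,\frac{3\pi}2]$ and contains $\frac\pi2$ in its interior. If the winding
arc meets $y$ from the left, the sweep is $[-\frac\pi2,\pi+\theta_0]$.
\end{enumerate}
The statements obtained by reflecting in either axis also hold.
\end{lemma}

\begin{proof}
We may assume that $b=A$ and that right arcs are vertical arrows. Let
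$\Phi:\hfk(K)\to\hfk(K)$ be the sum of the horizontal arrows of length one.
Differentiating the relation $\partial^2=0$ with respect to the horizontal variable
shows that $\Phi$ is induced by a chain map of the vertical complex. So $\Phi$
preserves the span $Z_1$ of the lower ends of right arcs, and the span $Z_2$ of the
generators which are not upper ends of right arcs.

Suppose a sweep has length greater than $2\pi$. Either one of its edges is vertical,
or the edges are parallel and the length is at least $3\pi$. In both cases the sweep
contains an arc of length one, at one end of which the curve turns back past the same
peg, while at the other end it does not run away from the peg along the column. By
symmetry, suppose that this is a left arc. Call its lower end $y'$ and its upper end
$y$, so that $\Phi$ takes $y'$ to $y$. If the curve turns back at $y$, then
$y'\in Z_2$ and $y\notin Z_2$. If it turns back at $y'$, then $y'\in Z_1$ and
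$y\notin Z_1$. Both are impossible, which proves (1).

A tight left arc runs along the left side of the pegs it passes, so (2) follows from
(1). In (3), both arcs at $y$ descend. If neither is the winding arc, the sweep
contains $[-\frac\pi2,\frac{3\pi}2]$, and equals it by (1). A winding arc which ends
at height $g$ starts at height $-g$, and pulls tight to the edge joining pegs of
height $-g+\frac12$ and $g-\frac12$. The other edge at the vertex is vertical, and
(1) determines its direction.
\end{proof}

\subsection{The width of a pattern}
We now bring in the topology of $P$.

\begin{lemma}
\label{Lem:Norm}
If $P$ is proper, then $\|P\|\geq\max\{1,w(P)-1\}$.
\end{lemma}

\begin{proof}
There is a norm minimizing surface whose boundary consists of one copy of $\mu$ and
$w(P)$ coherently oriented meridians of $P$. The meridian of $P$ has infinite order
in homology, so all of these curves lie on one component. This component is not a
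disk or an annulus, since either would give a meridian disk meeting $P$ at most once.
\end{proof}

A loose component of $\tG$ is a vertical line, since $\tG$ is bounded horizontally.
Since $\alpha$ is translation invariant, \eqref{Eq:Variation} shows that such a line
lies in a strip with $s=0$.

\begin{definition}
The \emph{width} $c$ of $\tG$ is the largest value of $2|a|$ over all columns $a$
which contain a vertex of $\tG$. If there are no vertices, we put $c=0$.
\end{definition}

\begin{prop}
\label{Prop:Width}
If $P$ is proper, then $c\geq\|P\|$.
\end{prop}

\begin{proof}
Glue a trefoil exterior to $V\setminus\nu(P)$ so that its Seifert longitude is
identified with $\mu$. The resulting manifold $E$ is irreducible, and the gluing
torus is incompressible. The punctured meridian disk and the Seifert surface form a
class $\zeta\in H_2(E,\partial E)$. The Thurston norm is additive along
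incompressible tori \cite{EN}, so $\zeta$ has norm $\|P\|+1$. Sutured Floer homology
detects the norm of an irreducible manifold with toral boundary
\cite[Section 7]{FJR}. Hence the sutured Floer homology of $E$ is nonzero in two
relative $\mathrm{Spin}^c$ structures whose difference evaluates to at least
$\|P\|+1$ on $\zeta$.

We compute this group by Theorem~\ref{Thm:Pairing}, in the cylinder $\R^2/\mu$. Here
the tight curve of the trefoil has one lift in each closed strip $[a,a+1]$. If two
generators lie on the lifts indexed by $a$ and $a'$, the difference of their
$\mathrm{Spin}^c$ structures evaluates to $\pm(a-a')$ on $\zeta$. Since $\tG$ lies
between $-c/2$ and $c/2$, only the lifts with $-c/2-1\leq a\leq c/2$ contribute. Thus
$\|P\|+1\leq c+1$.
\end{proof}

\section{The thickness of a satellite}
\label{Sec:Bound}

\subsection{Set-up for the proof of Theorem~\ref{Thm:Bound}}
Fix a proper pattern $P$, so that $c\geq\|P\|\geq1$, and abbreviate $\thk(P(K))$ to
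$\thk$. If $u$ and $u'$ are essential crossings, then $\thk\geq|\deg u-\deg u'|$.

Reflecting the plane in either axis, and changing the signs of $\alpha$ and $\beta$,
preserves \eqref{Eq:Variation} and replaces $\deg$ by $1-\deg$. It also preserves
Lemmas~\ref{Lem:Knot} and~\ref{Lem:Sweep}. We may therefore make two assumptions.
First, $\tG$ has a vertex in the column $c/2$, which we call the \emph{last column}.
Second, if $K$ is exceptional, the winding arc meets $y^+$ from the left.

\subsection{Vertical edges}

\begin{prop}
\label{Prop:Vertical}
If $\tG$ has a vertical edge in the last column, then $\thk\geq 2gc$.
\end{prop}

\begin{proof}
Extend the edge to a maximal sequence of vertical edges joined by vertices with sweep
of length $\pi$. Push each of these edges slightly to the right of the column. By
\eqref{Eq:Variation}, in going from one edge to the next one above it, $\alpha$ drops
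by $c+1$ if the curve passes to the right of the peg, and by $c-1$ if it passes to
the left.

If the sequence were infinite, invariance of $\alpha$ would force the curve to pass
every peg on the left, so that it would be loose. Hence it is a finite sequence
$\sigma_1,\dots,\sigma_n$, numbered upwards, and
$\alpha(\sigma_1)\geq\alpha(\sigma_n)$. By \eqref{Eq:Degree} and \eqref{Eq:e}, a
translate of $\sigma_i$ crosses the strand through a generator $y$ in degree
$$\alpha(\sigma_i)+e(y)+c\,b(y)+\tfrac12 .$$

Choose generators $y^\pm$ of height $\pm g$ with $e(y^+)=e(y^-)$. Translate
$\sigma_1$ so that its lower end is the peg below $y^+$. There it has direction
$\frac\pi2$. By maximality, either $\tG$ ends at this peg, or the direction of its
other edge differs from $\frac\pi2$ by more than $\pi$. By
Lemmas~\ref{Lem:Sweep}(3) and~\ref{Lem:Cross}, the crossing of $\sigma_1$ with $y^+$
is essential. In the same way, the crossing of $\sigma_n$ with $y^-$ is essential.
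Their degrees differ by $\alpha(\sigma_1)-\alpha(\sigma_n)+2gc$.
\end{proof}

\subsection{Slanted edges}
From now on, assume that $\tG$ has no vertical edge in the last column. Let $v$ be a
vertex in that column, and let $\sigma$ be an edge at $v$, of slope $m$. Every edge
at $v$ points strictly to the left. So if we take the direction of $\sigma$ in
$(\frac\pi2,\frac{3\pi}2)$, then
\begin{equation}
\label{Eq:Other}
\text{the other edge at $v$, if any, has direction outside }
[-\tfrac\pi2,\tfrac{5\pi}2].
\end{equation}
Let $\sigma_t$ be the vertical translate of $\sigma$ whose right end has height
$t\in\Z+\frac12$.

All the crossings that we use will lie in the strip to the left of the last column,
where $2s=c-1$. Suppose that $\sigma_t$ crosses a vertical strand of $\tg$ in this
strip. By \eqref{Eq:Variation}, the quantity $\alpha+2sb+\angle/\pi$ does not depend
on where along $\sigma_t$ the crossing occurs. It increases by $c-1$ when $t$
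increases by one. Hence there is a constant $\kappa=\kappa(\sigma)$ with
\begin{equation}
\label{Eq:Strip}
\deg=\kappa+(c-1)t+\beta .
\end{equation}
If the strand leaves a generator $y$ horizontally and then turns through a right
angle, \eqref{Eq:Variation} and \eqref{Eq:e} give
\begin{equation}
\label{Eq:Turn}
\beta=
\begin{cases}
e(y)+b(y)-\frac12 & \text{if it goes left and then down,}\\
e(y)+b(y)+\frac12 & \text{if it goes left and then up,}\\
e(y)-b(y)+\frac12 & \text{if it goes right and then down.}
\end{cases}
\end{equation}
A crossing with a small circular arc can be made vertical without passing through a
tangency, so these formulas apply to it.

\begin{lemma}
\label{Lem:Left}
If $y$ is the upper end of a left arc, there is an essential crossing of degree
$\kappa+e(y)+c\,(b(y)-\frac12)$. If $y$ is the lower end of a left arc, there is one
of degree $\kappa+e(y)+c\,(b(y)+\frac12)$.
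\end{lemma}

\begin{proof}
Take $t=b(y)-\frac12$ in the first case and $t=b(y)+\frac12$ in the second. The left
arc passes the peg at the end of $\sigma_t$. The resulting crossing is essential by
\eqref{Eq:Other} and Lemmas~\ref{Lem:Sweep}(2) and~\ref{Lem:Cross}. Its degree is
given by \eqref{Eq:Strip} and \eqref{Eq:Turn}.
\end{proof}

\begin{prop}
\label{Prop:Generic}
If $K$ is not exceptional, then $\thk\geq c\,(2g-1)$.
\end{prop}

\begin{proof}
Exactly one generator is not an end of a left arc, and its height is $\pm\tau(K)$.
Either $|\tau(K)|<g$, or $K$ is not fibred, in which case there are at least two
generators of each height $\pm g$ \cite{Ghiggini,Ni}. In both cases
Lemma~\ref{Lem:Knot}(1) provides generators $y^\pm$ of height $\pm g$, with
$e(y^+)=e(y^-)$, which are both ends of left arcs. Necessarily $y^+$ is an upper end
and $y^-$ is a lower end. Now apply Lemma~\ref{Lem:Left}.
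\end{proof}

\subsection{Exceptional companions}
Suppose now that $K$ is exceptional, and shift $\beta$ so that $e(y^\pm)=0$. The
generator $y^-$ is the lower end of a left arc, so there is an essential crossing
$u^-$ with
\begin{equation}
\label{Eq:Low}
\deg u^-=\kappa-c\,(g-\tfrac12).
\end{equation}
Let $y_1$ be a generator of height $g-1$ with $e(y_1)=0$. It is an end of a left arc.
Since $y^+$ is not, $y_1$ must be the upper end. So there is an essential crossing
$u_1$ with
\begin{equation}
\label{Eq:Next}
\deg u_1-\deg u^-=c\,(2g-2).
\end{equation}
To do better, we compare $m$ with the endpoint $2g-1$ of the interval of slopes missed
by the top vertex of $\tg$. Recall that the sweep of this vertex is
$I=[-\frac\pi2,\pi+\theta_0]$. If $m$ is an integer, the left end $v'$ of $\sigma$
lies in the column $c/2-1$, and $\sigma$ leaves $v'$ in the direction
$\theta=\arctan m$. We say that $\tG$ \emph{passes below $v'$} if it has a second edge
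at $v'$, with direction at most $\theta-\pi$.

\begin{lemma}
\label{Lem:Outside}
Suppose that $m<2g-1$, or that $m=2g-1$ and $\tG$ does not pass below $v'$. Then
$\thk\geq c\,(2g-1)$.
\end{lemma}

\begin{proof}
Take $t=g-\frac12$. If $m<2g-1$, the direction of $\sigma_t$ at $v$ is in the interior
of $I$, and \eqref{Eq:Other} and Lemma~\ref{Lem:Cross} give an essential crossing.

If $m=2g-1$, then $\sigma_t$ coincides with the slanted edge of $\tg$. The sweep of
$\tg$ at $v'$ is $[-\frac{3\pi}2,\theta_0]$. At both $v$ and $v'$, the curve $\tG$
either ends or continues in a direction outside the sweep of $\tg$. Round the vertices
as in the proof of Lemma~\ref{Lem:Cross}. Then $\tg$ runs below $v'$ and above $v$, and
the lifts meet exactly once. This is an essential crossing, at which $\tg$ is steeper
than $\sigma_t$.

In either case the strand of $\tg$ comes from $y^+$ by going left and then down, so the
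crossing has degree $\kappa+c\,(g-\frac12)$. Compare this with \eqref{Eq:Low}.
\end{proof}

\begin{lemma}
\label{Lem:Inside}
Suppose that $m>2g-1$, or that $m=2g-1$ and $\tG$ passes below $v'$. Then
$\thk\geq(2c-2)(2g-1)$.
\end{lemma}

\begin{proof}
Put $n=\lfloor m\rfloor$ and $t=g-\frac12+n$. Consider the top vertex of $\tg$ in the
column $c/2-1$. If $m$ is not an integer, $\sigma_t$ crosses the vertical edge below
this vertex transversely. If $m$ is an integer, the vertex is the left end $v'$ of
$\sigma_t$, and $\theta$ lies in the interior of $I$. The other edge of $\tG$ at $v'$,
if there is one, has direction either at most $\theta-\pi<-\frac\pi2$ or at least
$\theta+\pi$. The second alternative occurs only when $m>2g-1$, and then
$\theta+\pi>\pi+\theta_0$. In all cases Lemma~\ref{Lem:Cross} gives an essential
crossing $u'$.

We may place $u'$ on the strand which comes from $y^+$ by going right and then down.
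By \eqref{Eq:Strip} and \eqref{Eq:Turn},
$$\deg u'=\kappa+(c-1)(g-\tfrac12+n)-(g-\tfrac12).$$
Thus $\deg u'-\deg u^-=(c-1)(2g-1+n)$, and $n\geq 2g-1$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{Thm:Bound}}
Suppose that $\thk<\|P\|(2g-1)$. Since $\|P\|\leq c$,
Proposition~\ref{Prop:Vertical} shows that there is no vertical edge in the last
column, and Proposition~\ref{Prop:Generic} shows that $K$ is exceptional.
Lemmas~\ref{Lem:Outside} and~\ref{Lem:Inside} give
\begin{equation}
\label{Eq:Min}
\thk\geq\min\{c,\,2c-2\}\,(2g-1).
\end{equation}
Hence $c<2$, so $\|P\|=1$ and $\thk\leq 2g-2$. By \eqref{Eq:Next} we have
$\thk=2g-2$. Moreover $c=1$; this follows from \eqref{Eq:Next} if $g>1$, and from
\eqref{Eq:Min} if $g=1$.

It remains to prove that $w(P)=0$. We first claim that every vertex $v$ in the last
column is the end of an arc. If not, there are two edges $\sigma$ and $\sigma'$ at $v$.
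Bend them near $v$ so that both are horizontal in the square below and to the left of
$v$. The path from one to the other, suitably oriented, then goes $k\geq1$ times
counterclockwise around the peg. Along it we have $\Delta\theta=(2k-1)\pi$ and
$\int s\,db=k$, so $\Delta\alpha=-1$. Thus $\kappa(\sigma)$ and $\kappa(\sigma')$ differ
by one. Applying \eqref{Eq:Low} and \eqref{Eq:Next} to both edges gives
$\thk\geq 2g-1$, a contradiction.

Rotation by $\pi$ preserves our normalization of $\tg$. So the column $-\frac12$ also
contains no vertical edges, and no vertices other than ends of arcs. It follows that
each component of $\tG$ is either a loose vertical line, or a single edge $\sigma$ of
integer slope $m$ joining the columns $\pm\frac12$.

We next claim that $m=2g$ for each such edge. Lemma~\ref{Lem:Outside} rules out
$m\leq 2g-1$. If $m>2g$, then $\sigma_{g+1/2}$ crosses the slanted edge of $\tg$
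transversely in its interior. A strand coming leftwards from $y^+$ which was steeper
than $\sigma$ would cross it in degree $\kappa+g-\frac12$, by \eqref{Eq:Strip} with
$c=1$. The slanted edge is less steep than $\sigma$. Rotating the strand clockwise past
the direction of $\sigma$ makes $\angle$ jump by $\pi$, so the crossing has degree
$\kappa+g+\frac12$. This exceeds $\deg u^-$ by $2g$, which is again a contradiction.

Finally, glue to $V$ the solid torus whose curve is a loose line parallel to these
edges. The slope of this line is an integer, so the result is $S^3$. The knot Floer
homology of $P$ in this sphere is nonzero. But the line can be chosen to miss all of the
edges, so by Theorem~\ref{Thm:Pairing}, $\Gamma$ must contain a loose vertical line. By
Proposition~\ref{Prop:Grading}, $w(P)=0$. \qed

\section{A thin satellite}
\label{Sec:Example}

In this section we construct the knot $Q$. For an oriented link $L$, we call the
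summand of $\hfk(L)$ in the highest nonzero Alexander grading its \emph{top group}. We
use two facts about it. First, if $R$ is a minimal Seifert surface for $L$, the top
group is the sutured Floer homology of the complement of $R$, compatibly with the
decompositions by $\mathrm{Spin}^c$ structures \cite{Juhasz}. Second, if $R$ is a
Murasugi sum of minimal Seifert surfaces $R_1$ and $R_2$, then the top group of
$\partial R$ is the tensor product of those of $\partial R_1$ and $\partial R_2$. By a
theorem of Cheng, Hedden, and Sarkar \cite{CHS}, this isomorphism respects the Maslov
grading up to an overall shift.

\subsection{A Floer simple annulus}
Let $X$ be the exterior of the right-handed trefoil, and let $B\subset\partial X$ be an
annulus of slope $2$. The strong inversion of the trefoil acts on $\partial X$ as the
elliptic involution. We choose the core of $B$ to pass through two of its fixed points,
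and $B$ to be invariant. The inversion then preserves the orientation of $B$ and
exchanges its two boundary components.

\begin{lemma}
\label{Lem:Annulus}
The top group of $\partial B$ has dimension two, and is supported in a single Maslov
grading.
\end{lemma}

\begin{proof}
The complement of $B$ is $X$ with two sutures of slope $2$, so the top group is the knot
Floer homology of the dual knot in the filling $X(2)$. The L-space interval of $X$ is
$[1,\infty]$, and $2$ lies in its interior. By \cite[Sections 2 and 3]{RR}, the dual
knot is Floer simple, and its graded Euler characteristic is $1-t^2$ times the Turaev
torsion of $X$. This product is
$$(1-t^2)(1+t^2+t^3+t^4+\cdots)=1+t^3 .$$
Thus the group has two generators, which lie in different $\mathrm{Spin}^c$ structures.

The map $H_1(X)\to H_1(S^3\setminus\partial B)$ takes the meridian to the difference of
the two meridians, so it is injective. Hence, as elements of link Floer homology
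\cite{OSlink}, the two generators have different Alexander bigradings $(A_1,A_2)$, with
the same sum $A_1+A_2$. The strong inversion induces an automorphism which preserves the
Maslov grading and exchanges $A_1$ with $A_2$. The two bigradings cannot both be fixed
by this exchange, so they are interchanged. The generators therefore have the same
Maslov grading.
\end{proof}

The lemma agrees with Hedden's formula \cite{Hedden} for the $2$-twisted Whitehead
double of the trefoil, whose Seifert surface is the plumbing of $B$ with a Hopf band.

\subsection{Proof of Theorem~\ref{Thm:Example}}
Place $B$ in the upper half-space of $\R^3$ so that it meets the plane $z=0$ in a square
centered at the origin, and so that the strong inversion is rotation by $\pi$ about the
$z$-axis. Let $r(x,y,z)=(-y,x,-z)$. Then $r(B)$ is the mirror image of $B$, and
$R=B\cup r(B)$ is their plumbing. It is a punctured torus with boundary $Q$. Since $r^2$
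preserves $B$, the orientation reversing map $r$ preserves $Q$.

By Lemma~\ref{Lem:Annulus} and its mirror image, the top group $\hfk(Q,1)$ is $\F^4$,
supported in a single Maslov grading $k$. In particular, $Q$ has genus one, so it is
prime. The symmetry of knot Floer homology puts $\hfk(Q,-1)$ in Maslov grading $k-2$.
Since $Q$ is equivalent to its mirror image, this group also lies in grading $-k$. Thus
$k=1$.

The group $\hfk(Q)$ carries a differential which lowers $M$ by one, strictly lowers $A$,
and has homology $\F$ in Maslov grading $0$. Its only possible nonzero components are
$$\hfk_1(Q,1)\longrightarrow\hfk_0(Q,0)\longrightarrow\hfk_{-1}(Q,-1).$$
Hence $\hfk_d(Q,0)=0$ for $d\neq0$, the first map is injective, and the second is
surjective. So the groups in Alexander gradings $1$, $0$, and $-1$ are $\F^4$, $\F^9$,
and $\F^4$, all with $\delta=0$. The alternating knot $8_3$ has Alexander polynomial
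$-4t+9-4t^{-1}$ and signature zero, so it has the same knot Floer homology \cite{OSalt}.

Finally, let $V$ be a regular neighborhood of the union of $B$ and a ball in the lower
half-space which contains $r(B)$. This is a solid torus, knotted as a trefoil, in which
$Q$ has winding number zero. Twisting $V$ along a meridian disk changes the framing of
$B$ to an arbitrary integer $n$. The twisted knot has Seifert matrix
$\left(\begin{smallmatrix} n&1\\0&-2\end{smallmatrix}\right)$, so its Alexander
polynomial depends on $n$. Thus $Q$ meets every meridian disk of $V$, and since its
winding number is zero, it does so at least twice. Hence $Q$ is a satellite with a proper
pattern. \qed

\begin{proof}[Proof of Corollary~\ref{Cor:Companion}]
The solid tori $V$ and $r(V)$ show that both trefoils are companions of $Q$. Conversely,
suppose $P(K)$ is thin, with $P$ proper and $K$ nontrivial. By Theorem~\ref{Thm:Bound},
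$w(P)=0$, and $K$ is a fibred knot of genus one with $\tau(K)\neq0$. So $K$ is a trefoil.
\end{proof}

\subsection{The Jones polynomial}
We conclude by proving Corollary~\ref{Cor:Kh}. Since $Q$ is thin over $\F$, it is thin
over $\Q$ by the universal coefficient theorem. Its branched double cover is not an
L-space by \cite{BGH}. If the reduced Khovanov homology of a knot is thin over some field,
then the coefficients of the even powers of $t$ in its Jones polynomial all have the same
sign. We show that this fails for the Jones polynomial $J_Q$.

In the Jones skein module of two oppositely oriented strands, a knotted and twisted band
equals $\varphi\cdot\mathbf 1+(1-\varphi)\,d^{-1}\mathbf e$. Here $\mathbf 1$ is the
trivial band, $\mathbf e$ is the cut band, and $d$ is the value of a circle, so that
$d^2=t+2+t^{-1}$. For a band with framing $n$, the coefficient $\varphi$ is $t^{-2n}$
times the normalized three-dimensional colored Jones polynomial of its core. For $B$, the
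formula for torus knots \cite{Morton} gives
$$\varphi(t)=t^{-4}\,(t^2+t^5-t^7+t^8-t^9-t^{10}+t^{11}),$$
and for $r(B)$ the coefficient is $\varphi(t^{-1})$.

Now expand both bands of $R$. If neither or both are cut, the boundary is an unknot. If
exactly one is cut, it is a two-component unlink. Hence
$$J_Q=1-(1-d^{-2})\bigl(1-\varphi(t)\bigr)\bigl(1-\varphi(t^{-1})\bigr).$$
We have $1-\varphi(t)=t^{-2}(1+t)\psi(t)$, where
$\psi(t)=-1+t-t^3+t^4-t^6+2t^7-t^8$. Therefore
\begin{align*}
J_Q&=1-(t+1+t^{-1})\,\psi(t)\,\psi(t^{-1})\\
&=3-3(t+t^{-1})+2(t^2+t^{-2})-(t^4+t^{-4})+(t^5+t^{-5})\\
&\qquad-(t^7+t^{-7})+2(t^8+t^{-8})-(t^9+t^{-9}).
\end{align*}
The coefficients of $t^2$ and $t^4$ have opposite signs. \qed

\end{document}
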